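\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\p}{\partial}
\newcommand{\bg}{\bar g}

\title[A barycenter proof of free boundary rigidity]
{A barycenter proof of the rigidity of stable free boundary minimal hypersurfaces in four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Wu proved that a complete two-sided stable free boundary minimal hypersurface is totally geodesic if the ambient four-manifold has nonnegative $2$-intermediate Ricci curvature, convex and uniformly mean convex boundary, and weakly bounded geometry. We give a short proof that also removes the bounded geometry assumption. It rests on one Riccati inequality and the minimum principle. A penalized barycenter of a large ball must lie on the boundary. Seen from that point, half of the ball lies in a thin slab, and this gives quadratic volume growth.
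\end{abstract}

\maketitle

\section{Introduction}

Manifolds are smooth and connected, and \emph{complete} means complete as a metric space. We write $\eta$ for the outward unit normal of a boundary, $\II(Y,Y)=\langle\nabla_Y\eta,Y\rangle$ for its second fundamental form, and $H=\tr\II$. The condition $\Ric_2\ge0$ means that $\sec(e,e_1)+\sec(e,e_2)\ge0$ for all orthonormal $e,e_1,e_2$. It implies $\Ric\ge0$.

A minimal immersion $(M^3,\p M)\to(X^4,\p X)$ has \emph{free boundary} if it meets $\p X$ orthogonally along $\p M$. Suppose it is two-sided, with unit normal $\nu$ and second fundamental form $A$. It is \emph{stable} if
\begin{equation}\label{stab}
\int_M\bigl(|A|^2+\Ric_X(\nu,\nu)\bigr)\phi^2+\int_{\p M}\II_{\p X}(\nu,\nu)\,\phi^2\le\int_M|\nabla\phi|^2
\end{equation}
for all compactly supported Lipschitz functions $\phi$, which need not vanish on $\p M$.

\begin{theorem}\label{main}
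Let $X^4$ be a complete Riemannian manifold with nonempty boundary such that
\[
\Ric_2\ge0,\qquad \II_{\p X}\ge0,\qquad H_{\p X}\ge H_0>0 .
\]
Let $(M^3,\p M)\to(X,\p X)$ be a complete two-sided stable free boundary minimal immersion. Then $M$ is totally geodesic, $\Ric_X(\nu,\nu)=0$ along $M$, and $\II_{\p X}(\nu,\nu)=0$ along $\p M$.
\end{theorem}

We also show that $\p M\neq\emptyset$. In particular there is no such immersion into the unit ball of $\mathbb R^4$.

\subsection*{Previous results}
Wu \cite[Theorem 1.1]{Wu} proved Theorem~\ref{main} under the further assumption that $X$ has weakly bounded geometry. To our knowledge this is the only proof in the literature. It follows the strategy of Chodosh--Li--Stryker \cite{CLS} and of \cite{Wu23}. One passes to the universal cover and analyzes its ends and boundary components with harmonic functions. One then cuts the nonparabolic end into blocks by warped capillary surfaces, called $\theta$-bubbles. This needs their existence and regularity theory, and a diameter bound obtained from Gauss--Bonnet and a further $\mu$-bubble argument. Finally, the volume of each block is bounded using curvature estimates, which rest on the stable Bernstein theorem in $\mathbb R^4$ \cite{CL}.

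Later work on related problems uses similar tools. Hong--Wu \cite{HWu} proved nonexistence in the Euclidean unit balls of dimensions $4$, $5$ and $6$, using an analysis of ends, free boundary $\mu$-bubbles and curvature estimates. Hong--Wang \cite{HW1} removed bounded geometry from the theorem of \cite{CLS} on manifolds without boundary that have nonnegative sectional curvature and uniformly positive scalar curvature. They use spectral splitting, $\mu$-bubbles and level sets of harmonic functions.

\subsection*{What is new}
Our proof uses no bubbles, curvature estimates, splitting theorem, Gauss--Bonnet formula, or information about ends and topology. It needs no bounded geometry, and it uses the completeness of $X$ only to show that $\p M\ne\emptyset$. We deduce Theorem~\ref{main} from the following intrinsic result, which also appears to be new.

\begin{theorem}\label{intrinsic}
Let $(M^3,g)$ be complete with nonempty boundary. Suppose that a smooth function $u>0$ and a constant $h>0$ satisfy
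\begin{gather}
\Delta u\le0,\qquad \Ric\ge\tfrac23\,u^{-1}(\Delta u)\,g\qquad\text{in }M,\label{H1}\\
\II_{\p M}\ge0,\qquad \p_\eta u\ge0,\qquad H_{\p M}+\tfrac23\,\p_\eta\log u\ge h\qquad\text{on }\p M.\label{H2}
\end{gather}
Then $M$ is parabolic: there are compactly supported Lipschitz functions $\phi_j$, equal to $1$ on any given compact set for large $j$, with $\int_M|\nabla\phi_j|^2\to0$.
\end{theorem}

Here is the idea when $u=1$, so that $\Ric\ge0$. Let $F(x)$ be the mean of $d(x,y)^2$ over $y$ in a ball $B_R$, and let $b$ be the distance to $\p M$. Then $\Delta F\le6$ and $\Delta b\le-h$. So $F+Kb$, with $K=7/h$, attains its minimum at a boundary point $p$. The first derivative test says that, in normal coordinates at $p$, the mean height of $B_R$ above $T_p\p M$ is at most $K/2$. Half of $B_R$ therefore lies in a cylinder of height $K$ and radius $O(R)$. Bishop's inequality gives $|B_R|=O(R^2)$, which implies parabolicity. Wu's method gives almost linear growth, but rigidity does not require it.

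For general $u$ we run this argument in the metric $u^{4/3}g$. When there is no boundary, the completeness of this metric and its weighted Laplacian comparison are due to Catino--Mastrolia--Roncoroni \cite{CMR}, following an idea of Fischer-Colbrie \cite{FC}. Comparison geometry for such metrics is developed further by Carron \cite{Car} and Hong--Wang \cite{HW2}. Sections~\ref{s:comp} and~\ref{s:lower} adapt this material to a convex boundary and prove what we need of it. The new step is Proposition~\ref{growth}. It uses the Riemannian center of mass \cite{Kar}, and its combination of a minimum point with a Jacobian bound is in the spirit of Cabr\'e \cite{Cab}.

\section{Theorem~\ref{intrinsic} implies Theorem~\ref{main}}\label{s:red}

Put $P=|A|^2+\Ric_X(\nu,\nu)\ge0$ and $q=\II_{\p X}(\nu,\nu)\ge0$. Stability gives a smooth $u>0$ with
\begin{equation}\label{jacobi}
\Delta u\le-Pu\quad\text{in }M,\qquad \p_\eta u=qu\quad\text{on }\p M .
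\end{equation}
This is the standard argument of \cite{FCS}. Exhaust $M$ by connected, relatively compact open subsets $\Omega_j$. Let $u_j>0$ be the first eigenfunction of the stability form on the $H^1$-closure of $C_c^\infty(\Omega_j)$, normalized to equal $1$ at a fixed point. Then $\Delta u_j+Pu_j=-\lambda_ju_j$ in $\Omega_j$ and $\p_\eta u_j=qu_j$ on $\Omega_j\cap\p M$, where the $\lambda_j\ge0$ are nonincreasing. By the local Harnack and Schauder estimates, a subsequence converges to a positive solution of \eqref{jacobi}.

Since $A$ is trace-free, $|Ae|^2\le\frac23|A|^2$ for each unit vector $e$. For an orthonormal frame $e,e_1,e_2$ of $M$, the Gauss equation gives
\[
\Ric_M(e,e)=\sec_X(e,e_1)+\sec_X(e,e_2)-|Ae|^2\ge-\tfrac23P\ge\tfrac23\,u^{-1}\Delta u .
\]
So \eqref{H1} holds. By the free boundary condition, $\II_{\p M}$ is the restriction of $\II_{\p X}$, and $H_{\p M}+q=H_{\p X}$. As $H_{\p M}\ge0$, \eqref{H2} holds with $h=\frac23H_0$.

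The degenerate case $\p M=\emptyset$ is excluded in Section~\ref{s:empty}. Thus Theorem~\ref{intrinsic} applies. Inserting $\phi_j$ in \eqref{stab} and letting $j\to\infty$ gives $P=0$ and $q=0$, which is Theorem~\ref{main}.

\section{Comparison}\label{s:comp}

From now on $(M^3,g)$ is complete and satisfies \eqref{H1} and \eqref{H2}. In this section and the next, $\p M$ may be empty. Set
\[
w=u^{2/3},\qquad \bg=w^2g,\qquad d\mu=w^2\,dV_g=w^{-1}\,dV_{\bg}.
\]
\emph{The distance $d$, balls and geodesics refer to $\bg$.} The symbols $\nabla$, $\Delta$, $\Ric$, $\langle\cdot,\cdot\rangle$, $|\cdot|$ and unmarked integrals refer to $g$. The hypotheses give
\begin{equation}\label{w}
\Delta w\le0,\qquad \p_\eta w\ge0,\qquad w^2\Ric\ge\bigl(w\Delta w+\tfrac12|\nabla w|^2\bigr)g .
\end{equation}

For locally Lipschitz $f$, we say that $\Delta f\le\psi$ \emph{weakly} on an open set $U\subset M$ if
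\[
-\int\langle\nabla f,\nabla\phi\rangle\le\int\psi\phi
\]
for all Lipschitz $\phi\ge0$ with compact support in $U$. The set $U$ may meet $\p M$. For smooth $f$ the condition means that $\Delta f\le\psi$ in $U$ and $\p_\eta f\ge0$ on $U\cap\p M$.

\subsection*{Polar coordinates}
The boundary is convex for $\bg$, since its second fundamental form is $w\,\II_{\p M}+(\p_\eta w)g\ge0$. Hence shortest paths are geodesics, and a geodesic in $M$ that is somewhere tangent to $\p M$ lies in $\p M$. To recall why, extend $\bg$ slightly past $\p M$. The signed distance to $\p M$, positive inside, has nonpositive Hessian on $\p M$. So its restriction $f$ to a geodesic near $\p M$ satisfies $f''\le C|f|$ locally. By Taylor's formula, $f$ cannot be negative between two nearby zeros, and if $f\ge0$ then $f$ vanishes near any double zero.

The usual theory of the cut locus therefore applies; see \cite[Chapter III]{Cha} and, for the distance to the boundary, \cite{Sak}. Let $S$ be a point of $M$ or all of $\p M$, and let $r=d(S,\cdot)$. Up to a null set, $M$ is parametrized by pairs $(t,\xi)$ with $0<t<c(\xi)$. Here $\xi$ is the initial $\bg$-unit vector of the shortest geodesic from $S$, and $c(\xi)$ is the time at which it stops minimizing or reaches $\p M$. At these points $r$ is smooth and equals $t$. We write
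\[
d\mu=J(t,\xi)\,dt\,d\xi .
\]
If $S=\{p\}$, then $d\xi$ is the standard measure on the unit sphere of $(T_pM,\bg)$, restricted to the inward hemisphere when $p\in\p M$.

Until we know that $\bg$ is complete, we use these coordinates and the next lemma only for $S=\{p\}$, and only on a ball $\{r<T\}$ whose smaller concentric closed balls are compact.

\begin{lemma}\label{comp}
\leavevmode
\begin{enumerate}
\item[(a)] If $r=d(p,\cdot)$, then $\Delta(r^2)\le10w^2$ and $\Delta(-r^{-3})\le0$ weakly on $M\setminus\{p\}$. If $p$ is an interior point, the first inequality also holds across $p$.
\item[(b)] If $b=d(\p M,\cdot)$, then $\Delta b\le-hw$ weakly on $M\setminus\p M$.
\item[(c)] If $S=\{p\}$ and $w\ge a_0>0$ on the geodesic from $p$ to $(t,\xi)$, then $J(t,\xi)\le w(p)\,a_0^{-2}\,t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work along a shortest geodesic from $S$. There $|\nabla r|=w$. Let $e=\nabla r/w$, let $s$ be the $g$-arclength from $S$, and let a dot denote $d/ds$. Thus $dt=w\,ds$. Put
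\[
m=\frac{\Delta r}{w},\qquad k=\frac{\Delta r}{w^2},\qquad \ell=\frac{\dot w}{w}.
\]
The divergence of $\p_t=w^{-2}\nabla r$ with respect to $\mu$ is $k$. Hence $\p_t\log J=k$ and $\p_s\log J=m$.

Differentiating $|\nabla r|=w$ gives $\nabla^2r(e,\cdot)=dw$. So the trace of $\nabla^2r$ on the plane $e^\perp$ is $w(m-\ell)$, and
\[
|\nabla^2r|^2\ge|\nabla w|^2+\tfrac12w^2(m-\ell)^2 .
\]
Bochner's formula for $r$, together with \eqref{w} and $|\nabla w|^2\ge w^2\ell^2$, gives
\begin{align*}
w\Delta w+|\nabla w|^2
&=|\nabla^2r|^2+\langle\nabla r,\nabla(wm)\rangle+w^2\Ric(e,e)\\
&\ge|\nabla w|^2+\tfrac12w^2(m-\ell)^2+w^2(\dot m+m\ell)+w\Delta w+\tfrac12w^2\ell^2 .
\end{align*}
The terms in $m\ell$ cancel, leaving
\begin{equation}\label{riccati}
\dot m+\tfrac12m^2+\ell^2\le0 .
\end{equation}

Let $S=\{p\}$. From $\dot m\le-m^2/2$ we get $m\le2/s$, so $J/s^2$ is nonincreasing. As $s\to0$ we have $J\sim t^2/w(p)$ and $t\sim w(p)s$. Hence $J\le w(p)s^2$. In the situation of (c) we have $s\le t/a_0$, so (c) follows. Next, \eqref{riccati} gives
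\[
w^2\,\p_tk=\dot m-m\ell\le-\tfrac14m^2-\bigl(\tfrac12m+\ell\bigr)^2\le-\tfrac14w^2k^2 .
\]
Hence $k\le4/t$, that is, $\Delta r\le4w^2/r$.

Let $S=\p M$. At $s=0$ we have $e=-\eta$, so $m=\dive e+\ell=-H_{\p M}-\p_\eta\log w\le-h$ by \eqref{H2}. By \eqref{riccati}, $m$ is nonincreasing. Hence $\Delta b\le-hw$.

Both Laplacian bounds hold weakly on $M\setminus S$. Indeed, $\langle\nabla r,\nabla\phi\rangle\,dV_g=\p_t\phi\,d\mu$, and for a test function $\phi\ge0$ supported away from $S$,
\[
-\int_0^{c(\xi)}(\p_t\phi)\,J\,dt\le\int_0^{c(\xi)}\phi\,kJ\,dt ,
\]
because the boundary term at $c(\xi)$ is nonpositive. Insert the bound for $k$ and integrate in $\xi$. This proves (b).

For (a), let $f$ be smooth and increasing, and use the test function $f'(r)\phi$. This gives $\Delta f(r)\le\bigl(f''(r)+4f'(r)/r\bigr)w^2$ weakly on $M\setminus\{p\}$. Take $f(r)=r^2$ and $f(r)=-r^{-3}$. If $p$ is an interior point, $r^2$ is smooth near $p$, so its inequality extends across $p$ by continuity.
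\end{proof}

\section{A lower bound for the conformal factor}\label{s:lower}

Fix $o\in M$, and write $r=d(o,\cdot)$ and $B_R=\{r\le R\}$.

\begin{lemma}\label{lower}
Every $B_R$ is compact, so $\bg$ is complete. Moreover, $\min_{B_{5R}}w\ge\frac1{25}\min_{B_R}w$.
\end{lemma}

\begin{proof}
Let $T=\sup\{R:B_R\text{ is compact}\}\in(0,\infty]$. Let $0<R<R'<T$ and $U=\min_{B_R}u$, and put
\[
f=u-UR^3\bigl(r^{-3}-(R')^{-3}\bigr).
\]
By Lemma~\ref{comp}(a), and since $\Delta u\le0$ and $\p_\eta u\ge0$, we have $\Delta f\le0$ weakly on $\{0<r<T\}$. Also $f>0$ where $r=R$ or $r=R'$. Let $\phi=\max\{-f,0\}$ on $\{R<r<R'\}$, and $\phi=0$ elsewhere. Testing with $\phi$ gives $\int|\nabla\phi|^2\le0$, so $\phi=0$. Letting $R'\to T$, we obtain
\begin{equation}\label{three}
u\ge UR^3\bigl(r^{-3}-T^{-3}\bigr)\qquad\text{on }\{R\le r<T\}.
\end{equation}

Suppose $T<\infty$. Then \eqref{three} gives $w\ge c\,(T-r)^{2/3}$ on $\{r<T\}$ for some $c>0$. A shortest geodesic from $o$ to any point of this set has $g$-length at most
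\[
\int_0^Tc^{-1}(T-t)^{-2/3}\,dt<\infty .
\]
Since $g$ is complete, the closure $B_T$ of $\{r<T\}$ is compact. By local compactness, so is $B_{T+\varepsilon}$ for small $\varepsilon>0$. This contradicts the definition of $T$.

So $T=\infty$, and \eqref{three} gives $u\ge U/125$ on $B_{5R}$. Raise this to the power $2/3$.
\end{proof}

\section{The barycenter argument}

Now assume $\p M\ne\emptyset$, and choose $o\in\p M$.

\begin{proposition}\label{growth}
There is an absolute constant $C$ such that $\mu(B_R)\le CR^2/h$ for all $R\ge61\,w(o)/h$.
\end{proposition}

\begin{proof}
Let $a=\min_{B_R}w$, attained at $x_0\in B_R$. Let $K=61a/h$, and note that $K\le R$. Define
\[
F(x)=\frac1{\mu(B_R)}\int_{B_R}d(x,y)^2\,d\mu(y),\qquad
\Phi=F+\frac{R^2}{a}\,w+Kb .
\]
The three terms of $\Phi$ are nonnegative, and $F\ge(r-R)^2$ outside $B_R$. By Lemma~\ref{lower}, $\Phi$ attains its minimum at some $p\in M$. Since $b(x_0)\le r(x_0)\le R$,
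\[
\Phi(p)\le\Phi(x_0)\le4R^2+R^2+KR\le6R^2 .
\]
Therefore
\begin{equation}\label{where}
w(p)\le6a,\qquad r(p)\le(1+\sqrt6)R\le4R .
\end{equation}

\smallskip\noindent\emph{Step 1: $p$ lies on $\p M$.}
Averaging Lemma~\ref{comp}(a) over $y$ gives $\Delta F\le10w^2$. With $\Delta w\le0$ and Lemma~\ref{comp}(b), we get
\[
\Delta\Phi\le w\,(10w-61a)\qquad\text{weakly on }M\setminus\p M .
\]
By \eqref{where}, the right side is negative near $p$. If $p$ were an interior point, the strong minimum principle \cite[Theorem 8.19]{GT} would make $\Phi$ constant near $p$, contradicting this inequality.

\smallskip\noindent\emph{Step 2: half of $B_R$ lies in a slab.}
Let $n$ be the inward $\bg$-unit normal at $p$, and let $p_\tau=\exp_p(\tau n)$ for small $\tau\ge0$. For almost every $y$, let $v(y)=t\xi\in T_pM$, where $(t,\xi)$ are the polar coordinates of $y$ about $p$. The height $z(y)=\bg(v(y),n)$ is nonnegative, since $\xi$ points into $M$. The first variation formula gives
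\[
\limsup_{\tau\downarrow0}\frac{d(p_\tau,y)^2-d(p,y)^2}{\tau}\le-2z(y).
\]
By the triangle inequality, these quotients are bounded uniformly for $y\in B_R$. Also $dw(n)\le0$ by \eqref{w}, $b(p)=0$, and $b(p_\tau)\le\tau$. Since $p$ minimizes $\Phi$, Fatou's lemma gives
\[
0\le\limsup_{\tau\downarrow0}\frac{\Phi(p_\tau)-\Phi(p)}{\tau}
\le K-\frac2{\mu(B_R)}\int_{B_R}z\,d\mu .
\]
By Markov's inequality, the set $E=\{y\in B_R:z(y)\le K\}$ has $\mu(E)\ge\frac12\mu(B_R)$.

\smallskip\noindent\emph{Step 3: the measure of $E$.}
For $y\in E$, \eqref{where} gives $d(p,y)\le5R$. So $v(E)$ lies in a cylinder of radius $5R$ and height $K$ in the Euclidean space $(T_pM,\bg)$. Each point $x$ of the shortest geodesic from $p$ to $y$ satisfies
\[
2r(x)\le r(p)+d(p,y)+r(y)\le10R .
\]
Hence $w(x)\ge a/25$ by Lemma~\ref{lower}. Lebesgue measure on $(T_pM,\bg)$ is $t^2\,dt\,d\xi$, so Lemma~\ref{comp}(c) and \eqref{where} give
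\[
\tfrac12\,\mu(B_R)\le\mu(E)\le6a\cdot\Bigl(\frac{25}{a}\Bigr)^2\cdot\pi(5R)^2\cdot\frac{61a}{h}.
\]
The powers of $a$ cancel, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intrinsic}]
The function $\chi_R=\min\{1,\max\{2-r/R,0\}\}$ has compact support by Lemma~\ref{lower}. Since $|\nabla r|^2\,dV_g=d\mu$, Proposition~\ref{growth} gives
\[
\int|\nabla\chi_R|^2\le R^{-2}\mu(B_{2R})\le4C/h
\]
for large $R$. Put $\phi_j=\frac1j\sum_{i=j+1}^{2j}\chi_{2^i}$. Then $\phi_j=1$ on $B_{2^j}$. The gradients of the summands are supported in annuli that are disjoint up to null sets. Hence $\int|\nabla\phi_j|^2\le4C/(hj)$ for large $j$, and this tends to $0$.
\end{proof}

\section{The boundary is not empty}\label{s:empty}

If a free boundary hypersurface is required by definition to have a boundary, the proof is finished. Otherwise suppose, in the setting of Theorem~\ref{main}, that $\p M=\emptyset$. We reach a contradiction by repeating Step~1 with the ambient distance $\delta=\operatorname{dist}_X(\cdot,\p X)$ in place of $b$.

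Let $x\in X$, and let $\sigma:[0,L]\to X$ be a unit speed shortest path from $x$ to $\p X$. For parallel fields $Y\perp\sigma'$ put
\[
\beta(Y,Y)=-\int_0^L\langle R_X(Y,\sigma')\sigma',Y\rangle\,dt-\II_{\p X}\bigl(Y(L),Y(L)\bigr).
\]
The hypotheses on $X$ give $\tr\beta\le-H_0$. They also show that $\beta$ has nonpositive trace on every $2$-plane. Since $\beta$ is defined on a $3$-dimensional space, this means that $\beta(Y,Y)\ge|Y|^2\tr\beta$.

Vary $\sigma$ so that the normal part of the variation field is parallel and the far endpoint stays on $\p X$. The lengths of the varied curves define a smooth function $\tilde\delta\ge\delta$ near $x$, with $\tilde\delta(x)=\delta(x)$. By the first and second variation formulas, its gradient at $x$ is $-\sigma'(0)$ and its Hessian is $Z\mapsto\beta(Z^\perp,Z^\perp)$, where $Z^\perp$ is the component orthogonal to $\sigma'(0)$. (If $L=0$, take $\tilde\delta=\delta$ and read $\sigma'$ as $\eta$.) For $L>0$, the second variation with the fields $(t/L)Y$ also gives $0\le3/L-H_0$. So $\delta\le3/H_0$ everywhere.

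If $x$ is a point of $M$, then $|\nu^\perp|=|\nabla\tilde\delta|$ at $x$, where $\nabla$ is the gradient on $M$. Since $M$ is minimal, at $x$ we have
\[
\Delta\tilde\delta=\tr\beta-\beta(\nu^\perp,\nu^\perp)\le-H_0\bigl(1-|\nabla\tilde\delta|^2\bigr).
\]
Put $\rho=1-e^{-H_0\delta}\in[0,1)$ and $\tilde\rho=1-e^{-H_0\tilde\delta}$. Then $\tilde\rho$ touches $\rho$ from above at $x$, and at that point
\[
\Delta\tilde\rho=H_0e^{-H_0\delta}\bigl(\Delta\tilde\delta-H_0|\nabla\tilde\delta|^2\bigr)\le-e^{-3}H_0^2 .
\]

Take $u$ from Section~\ref{s:red}, any $o\in M$, and a constant $K>10e^3(w(o)+1)^2/H_0^2$. By Lemma~\ref{lower}, the function $r^2+K(w+\rho)$ attains its minimum at some $p\in M$. Comparing with its value at $o$ gives $w(p)\le w(o)+1$. Choose $\tilde\rho$ as above at $x=p$. Then $r^2+K(w+\tilde\rho)$ has a local minimum at $p$. By Lemma~\ref{comp}(a), its Laplacian is weakly at most $10w^2+K\Delta\tilde\rho$, which is negative near $p$. This contradicts the minimum principle. Hence $\p M\ne\emptyset$, and the proof of Theorem~\ref{main} is complete. \qed

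\end{document}
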